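\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Ordered $K_0$-rings from Wess--Zumino--Witten\\ categories of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
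\noindent Aaserud and Evans (2018) described the ordered $K_0$-ring of the AF-algebra $A(\Rep_k(G),\pi)$ by generators and relations when $G$ has rank two and $\pi$ is a particular fundamental representation. We give such a description for every simple, simply connected, compact Lie group $G$, every level $k\geq 3$ and every tensor product $\pi$ of fundamental objects, using the least number of generators that works at all large levels. For a single fundamental representation, this number is the rank of $G$ precisely when $\pi$ is faithful or $G$ is an odd spin group. For the defining representation of $\SU(N)$ we obtain $N-1$ generators and $N-1$ relations at every level.

The same authors recovered the Verlinde ring of $\SU(2)$ as such a $K_0$-ring at certain levels. We show that the fusion ring of a non-trivial braided C*-fusion category can be recovered in this way if and only if some quantum dimension is not an integer. We also construct an approximately subhomogeneous algebra that recovers it without exception. Thus every Verlinde ring is an ordered $K_0$-ring whose product is induced by the braiding.
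\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a family of ordered rings that arise as the $K$-theory of AF-algebras. A non-zero object $\pi$ in a rigid C*-tensor category $\cC$ determines the unital AF-algebra
$$A(\cC,\pi)=\varinjlim\End\big((\bar\pi\otimes\pi)^{\otimes n}\big).$$
Aaserud and Evans \cite{AE} showed that a unitary braiding on $\cC$ makes $K_0(A(\cC,\pi))$ an ordered ring, by way of a $*$-homomorphism due to Erlijman and Wenzl \cite{EW}. The principal examples are the categories $\Rep_k(G)$ of Wess--Zumino--Witten models. Here, and throughout, $G$ is a simple, connected, simply connected, compact Lie group of rank $r$, and the level $k$ is a positive integer.

For ordinary representation categories, polynomial descriptions of the $K$-theory go back to Wassermann \cite{Wa} and Handelman--Rossmann \cite{HR}. At finite level, the case of $\SU(2)$ is due to Evans and Gould \cite{EG}. The main computations of \cite{AE} treat $\SU(3)$, $\mathrm{Sp}(4)$ and $\mathrm{G}_2$, each with one fundamental representation. They exhibit the $K_0$-ring as a quotient of $\Z[s,t]$ by explicit polynomials, where $s$ and $t$ are Laurent monomials in the fundamental characters. We know of no such computation in higher rank.

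A second theme of \cite{AE} comes from the theorem of Freed, Hopkins and Teleman \cite{FHT}, which identifies the fusion ring $\Ver_k(G)$ of $\Rep_k(G)$ with a twisted equivariant $K$-group. Aaserud and Evans ask for a simpler $K$-theoretical realization of this ring. They obtain it as $K_0(A(\Rep_k(G),\pi))$ when $G=\SU(2)$ and $k\not\equiv1$ (mod 6), and they note that no AF-algebra realizes the ordered group $\Ver_1(\SU(N))$. Their later paper \cite{AE2} takes a different route, through Hilbert modules over a non-unital algebra of compact operators. We carry both themes of \cite{AE} to all groups $G$.

The paper is organized as follows. Sections \ref{sec:prelim} and \ref{sec:AF} collect what we need about fusion rings and about the algebras $A(\cC,\pi)$.

In section \ref{sec:explicit}, we first treat the defining representation of $\SU(N)$ at every level (Theorem \ref{thm:SUN}). Next, we give a presentation for every $G$, every $k\geq3$ and every tensor product of fundamental objects (Theorem \ref{thm:G}). We then determine, for an arbitrary representation of a group of rank at least two, how many variables are needed as the level varies (Theorem \ref{thm:variables}). In particular, for a fundamental representation $\pi$, the pattern
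$$K_0(A(\Rep_k(G),\pi))\cong\Z[t_1,\ldots,t_r]/I_k$$
found in \cite{EG,AE} holds for all large $k$ \emph{if and only if} $\pi$ is faithful or $G=\Spin(2r+1)$.

In section \ref{sec:recover}, we determine all the rings $K_0(A(\cC,\pi))$ that a braided C*-fusion category $\cC$ produces (Theorem \ref{thm:range}). It follows that $\Ver_k(G)$ is among them except for a short list of pairs $(G,k)$, for which no AF-algebra will do (Corollary \ref{cor:Ver}). Finally, we construct a unital inductive limit of dimension drop algebras that realizes $\Ver_k(G)$ as an ordered ring for every $G$ and $k$ (Theorem \ref{thm:ASH}). Section \ref{sec:conclusion} records what is left open.

We write $\N_0$ for the set of non-negative integers, and $\mu\prec\pi$ when $\mu$ is a direct summand of $\pi$.

\section{Preliminaries}\label{sec:prelim}

\subsection{C*-fusion categories}

We denote by $\cC$ a \emph{braided C*-fusion category}, that is, a strict rigid C*-tensor category with simple unit, a unitary braiding $c_{-,-}$, and a finite set $\Lambda$ of isomorphism classes of simple objects. Its fusion ring $F_\cC$ is commutative and reduced, with $\Z$-basis $\Lambda$. The quantum dimension is a ring homomorphism $d\colon F_\cC\to\mathbb{R}$ whose values are algebraic integers. We give $F_\cC$, and each localization $F_\cC[x^{-1}]$ with $d(x)>0$, the positive cone
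\begin{equation}\label{eq:cone}
\{y : d(y)>0\}\cup\{0\}.
\end{equation}
The category is \emph{integral} if $d(F_\cC)=\Z$, \emph{pointed} if all its simple objects are invertible, and \emph{trivial} if $|\Lambda|=1$.

\subsection{Verlinde rings}

Let $P\supset Q$ be the weight and root lattices of $G$, with fundamental weights $\omega_i$ and simple roots $\alpha_i$. Let $W$ be the Weyl group, $\rho=\sum_i\omega_i$, $\tilde\alpha$ the highest root, and $h^\vee$ the dual Coxeter number. We write $\lambda=\sum_i\lambda_i\omega_i$ for $\lambda\in P$, and $\mu\leq\lambda$ if $\lambda-\mu\in\sum_i\N_0\alpha_i$. The level of a weight is $\ell(\lambda)=\langle\lambda,\tilde\alpha^\vee\rangle=\sum_ia_i^\vee\lambda_i$. Note that $\mu\leq\lambda$ implies $\ell(\mu)\leq\ell(\lambda)$.

The representation ring is $R(G)=\Z[x_1,\ldots,x_r]$, where the $x_i$ are the fundamental characters. For $\lambda\in P$, put $x^\lambda=\prod_ix_i^{\lambda_i}$. Giving $x^\lambda$ the degree $\lambda+Q$ defines a grading by $P/Q$. The irreducible character $\chi_\lambda$ equals $x^\lambda$ plus an integer combination of monomials $x^\mu$ with $\mu<\lambda$ dominant.

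The simple objects $\pi_\lambda$ of $\Rep_k(G)$ are indexed by the dominant weights of level at most $k$, and $\Ver_k(G)=R(G)/J_k$ with $\pi_\lambda=[\chi_\lambda]$. The Ka\v{c}--Walton formula describes the ideal $J_k$ as follows (cf.\ \cite{Be,BR}). Put $\kappa=k+h^\vee$, let $Q_{\mathrm{long}}$ be the lattice spanned by the long roots, and let $\lambda$ be dominant with $\ell(\lambda)>k$.
\begin{itemize}
\item If $\lambda+\rho$ is fixed by a reflection in $W\ltimes\kappa Q_{\mathrm{long}}$, put $\xi_\lambda=\chi_\lambda$.
\item Otherwise $\lambda+\rho=w(\lambda'+\rho)+\kappa\gamma$ with $w\in W$, $\gamma\in Q_{\mathrm{long}}$ and $\lambda'$ dominant of level at most $k$. Put $\xi_\lambda=\chi_\lambda-\det(w)\chi_{\lambda'}$.
\end{itemize}
Then the $\xi_\lambda$ span $J_k$ over $\Z$. In particular, $J_k$ is a graded ideal.

In the second case $\lambda'<\lambda$. Indeed, if $\mu$ is dominant and $\ell(\mu)>\kappa$, then its reflection $\mu-(\ell(\mu)-\kappa)\tilde\alpha$ lies strictly inside the $\tilde\alpha$-string from $\mu$ to $s_{\tilde\alpha}\mu$, so the dominant conjugate of that reflection is $<\mu$. Iterating this leads from $\lambda+\rho$ to $\lambda'+\rho$. Hence $\xi_\lambda$ is always $x^\lambda$ plus lower monomials.

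Let $\partial_k$ be the finite set of minimal weights outside the alcove:
$$\partial_k=\{\lambda\text{ dominant} : \ell(\lambda)>k,\ \ell(\lambda-\omega_i)\leq k\text{ whenever }\lambda_i>0\}.$$
Generating sets of the following kind were obtained by Gr\"obner basis methods by Bouwknegt and Ridout \cite[\S3]{BR}. We need the accompanying bound in the dominance order.

\begin{lemma}\label{lem:division}
The ideal $J_k$ is generated by the $\xi_\lambda$ with $\lambda\in\partial_k$. If $p\in J_k$ involves only monomials $x^\mu$ with $\mu\leq\eta$, then $p$ is an integer combination of elements $x^\gamma\xi_\lambda$ with $\lambda\in\partial_k$, $\gamma$ dominant and $\gamma+\lambda\leq\eta$.
\end{lemma}

\begin{proof}
A dominant $\mu$ with $\ell(\mu)>k$ can be written as $\gamma+\lambda$ with $\gamma$ dominant and $\lambda\in\partial_k$, and then $x^\mu-x^\gamma\xi_\lambda$ involves only exponents $<\mu$. Finitely many such subtractions turn an element of $J_k$ into an element of $J_k$ that involves only monomials of level at most $k$. By unitriangularity, these monomials map to a basis of $\Ver_k(G)$. So the remainder is zero.
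\end{proof}

For a lattice $Q\subset L\subset P$, let $R(G)_L$ be the span of the $x^\lambda$ with $\lambda\in L$ dominant. Let $\Rep_k(G)_L$ be the fusion subcategory whose simple objects are the $\pi_\lambda$ with $\lambda\in L$. We will use three known facts, valid for $k\geq3$.
\begin{itemize}
\item[(F1)] Every fusion subcategory of $\Rep_k(G)$ is pointed or of the form $\Rep_k(G)_L$ (Sawin \cite[Theorem 1]{S}).
\item[(F2)] An invertible simple object has highest weight $0$ or $k\omega_i$ for some $i$ (Fuchs \cite{F}). In particular, $\pi_{\tilde\alpha}$ and the fundamental objects $\pi_{\omega_i}$ are not invertible.
\item[(F3)] $\pi_{\tilde\alpha}\prec\pi_{\tilde\alpha}\otimes\pi_{\tilde\alpha}$. This holds because a fusion multiplicity equals the classical one when the three levels add up to at most $2k$ (cf.\ \cite[\S4]{Be}).
\end{itemize}

\section{AF-algebras from braided categories}\label{sec:AF}

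\subsection{The $*$-homomorphism defined by the braiding}

For a word $X=(X_1,\ldots,X_n)$ of objects of $\cC$, we also write $X$ for its tensor product, and we put $X^{(2)}=(X_1,X_1,\ldots,X_n,X_n)$. Let $U_X\colon X\otimes X\to X^{(2)}$ be the unitary given by the positive braid that interlaces the two copies of $X$, with no two strands crossing more than once. Define a unital $*$-homomorphism
$$\theta_X\colon\End(X)\otimes\End(X)\to\End(X^{(2)}),\qquad\theta_X(a\otimes a')=U_X(a\otimes a')U_X^*.$$
Such a positive braid is determined by its permutation. For a concatenation $XY$ we therefore have $U_{XY}=(U_X\otimes U_Y)(\id_X\otimes c_{Y,X}\otimes\id_Y)$, and naturality of the braiding gives
\begin{equation}\label{eq:shuffle}
\theta_{XY}\big((a\otimes b)\otimes(a'\otimes b')\big)=\theta_X(a\otimes a')\otimes\theta_Y(b\otimes b')
\end{equation}
for $a,a'\in\End(X)$ and $b,b'\in\End(Y)$.

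Let $\pi\neq0$ be an object and put $\sigma=\bar\pi\otimes\pi$. The algebra $A=A(\cC,\pi)$ is the limit of the $\End(\sigma^{\otimes n})$ under $a\mapsto a\otimes\id_\sigma$. By \eqref{eq:shuffle}, the maps $\theta_{(\sigma,\ldots,\sigma)}$ fit together to a $*$-homomorphism $\theta\colon A\otimes A\to A$. This is the map of \cite{EW} and \cite[\S3.2]{AE}.

\subsection{The ordered ring structure in $K$-theory}

Let $\cC_1$ be the fusion subcategory of $\cC$ generated by $\sigma$.

\begin{proposition}[Aaserud--Evans {\cite[\S3.3]{AE}}]\label{prop:AE}
Send a projection in $\End(\sigma^{\otimes n})$ with range $\mu$ to $\mu/\sigma^n$. This defines an isomorphism of ordered rings
$$K_0(A(\cC,\pi))\cong F_{\cC_1}[\sigma^{-1}],$$
where the product on the left is induced by $\theta$ and the cone on the right is \eqref{eq:cone}.
\end{proposition}

To compare different levels, fix a representation $V$ on which $G$ acts non-trivially. Let $\chi$ be its character, and write $\sigma$ also for $\bar\chi\chi\in R(G)$. Let $L$ be the lattice generated by $Q$ and the differences of weights of $V$, and put
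$$R_V=R(G)_L[\sigma^{-1}]\subset R(G)[\sigma^{-1}].$$
We call $k$ \emph{admissible} for $V$ if the image of $\chi$ in $\Ver_k(G)$ is the class of a non-zero object $\pi$ for which $\cC_1=\Rep_k(G)_L$. Since $J_k$ is graded, Proposition \ref{prop:AE} then reads
\begin{equation}\label{eq:K0}
K_0(A(\Rep_k(G),\pi))\cong R_V\big/\big(R_V\cap J_k[\sigma^{-1}]\big).
\end{equation}
The order is determined by evaluation at $x_i=d_i$, where $d_i$ is the value of $d$ on the image of $x_i$ in $\Ver_k(G)$.

\begin{lemma}\label{lem:admissible}
The level $k$ is admissible in each of the following cases.
\begin{itemize}
\item[(i)] $k\geq3$, the irreducible summands of $V$ have level at most $k$, and one of them gives a non-invertible object. This covers all large $k$.
\item[(ii)] $k\geq3$ and $V$ is a tensor product of fundamental representations of level at most $k$.
\item[(iii)] $k\geq1$ and $V$ is the defining representation of $\SU(N)$.
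\end{itemize}
\end{lemma}

\begin{proof}
In each case the grading shows that $\cC_1\subset\Rep_k(G)_L$.

(i) Let $\mu\prec\pi$ be simple and not invertible. By (F1), $\pi_{\tilde\alpha}\prec\mu^{\otimes a}\otimes\bar\mu^{\otimes b}$ for some $a,b$. As $\pi_{\tilde\alpha}$ is self-conjugate, (F3) gives $\pi_{\tilde\alpha}\prec\pi_{\tilde\alpha}^{\otimes2}\prec\sigma^{\otimes(a+b)}$. By (F2), $\cC_1$ is not pointed, so it equals $\Rep_k(G)_{L'}$ for some $L'$. The degrees of the summands of $\sigma$ generate $L/Q$, whence $L'\supset L$. The last sentence of (i) follows from (F2).

(ii) Here $L=Q$. Apply (i) and (F2) to one tensor factor $\mu$ of $\pi$, and note that $\bar\mu\otimes\mu\prec\sigma$.

(iii) Again $L=Q$. Building Young diagrams one box at a time shows that each simple object of degree zero occurs in some $\pi^{\otimes Nn}$, and that $\boldsymbol{1}\prec\pi^{\otimes N}$. The latter gives $\pi^{\otimes Nn}\prec\sigma^{\otimes Nn}$.
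\end{proof}

\section{Explicit computations}\label{sec:explicit}

Formula \eqref{eq:K0} involves a localization. To remove it, we will choose a subring of $R_V$ and write down relations modulo which the missing inverses already exist.

\subsection{SU$(N)_k$}

\begin{theorem}\label{thm:SUN}
Let $N\geq3$ and $k\geq1$. As ordered rings,
$$K_0(A(\Rep_k(\SU(N)),\pi_{\omega_1}))\cong\Z[s,t_2,\ldots,t_{N-1}]/\langle P_{k+1},\ldots,P_{k+N-1}\rangle.$$
Here, the polynomials $P_n$ are defined by
$$\sum_{n\geq0}P_nz^n=\Big(1-z+\sum_{j=2}^{N-1}t_j(-z)^j+st_{N-1}^2(-z)^N\Big)^{-1}.$$
A non-zero class is positive if and only if it takes a positive value at $s=d_1^{N-4}$, $t_j=d_j/d_1^j$, where $d_j=\prod_{i=1}^j\sin\frac{(N+1-i)\pi}{k+N}\big/\sin\frac{i\pi}{k+N}$.
\end{theorem}

For $N=3$ this is the theorem of \cite[\S4.3]{AE}, with the same variables and the same polynomials.

\begin{proof}
Let $V$ be the defining representation, so that $\sigma=x_1x_{N-1}$. Put
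$$t_j=x_j/x_1^j,\qquad s=x_1^{N-2}/x_{N-1}^2,\qquad u=st_{N-1}^2=x_1^{-N}.$$
The exponents of $s$ and $t_{N-1}$ lie in $Q$ and span a sublattice of index $N$ in $\Z\omega_1+\Z\omega_{N-1}$. They thus form a basis of $Q\cap(\Z\omega_1+\Z\omega_{N-1})$, and $R_V=\Z[s,t_2,\ldots,t_{N-1}][u^{-1}]$.

The generating function of the complete symmetric polynomials shows that $P_n=\chi_{n\omega_1}/x_1^n$. By Gepner's theorem \cite{G}, proved over $\Z$ in \cite{BR}, the ideal $J_k$ is generated by the $\chi_{n\omega_1}$ with $k<n<k+N$. In view of \eqref{eq:K0} and Lemma \ref{lem:admissible}(iii), it remains to show that $u$ is invertible modulo $\langle P_{k+1},\ldots,P_{k+N-1}\rangle$.

If it is not, then some homomorphism to a field kills $u$ and these $N-1$ polynomials. Over that field, the denominator of the generating function is $1+q_1z+\cdots+q_mz^m$ with $1\leq m\leq N-1$ and $q_m\neq0$. We have
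$$P_n+q_1P_{n-1}+\cdots+q_mP_{n-m}=0\qquad(n\geq m).$$
Taking $n=k+m,k+m-1,\ldots,m$ in turn gives $P_k=P_{k-1}=\cdots=P_0=0$. But $P_0=1$.

The description of the order follows from $d_{N-1}=d_1$.
\end{proof}

\subsection{$G_k$ for arbitrary $G$}\label{subsec:G}

Let $V$ be a tensor product of one or more fundamental representations of $G$. Then $L=Q$ and $\sigma=x^\nu$ for a non-zero dominant $\nu\in Q$. Put $S=\{i:\nu_i>0\}$ and $m=|S|$. We identify $\N_0^{S^c}$ with the set of dominant weights supported outside $S$, and define
\begin{align*}
H&=P\Big/\Big(Q+\sum_{i\in S}\Z\omega_i\Big),& M&=\{\mu\in\N_0^{S^c}:\mu=0\text{ in }H\},\\
\Gamma&=\{\beta\in Q:\beta_j\geq0\text{ for }j\notin S\},&\Gamma_0&=\{\beta\in Q:\beta_j=0\text{ for }j\notin S\}.
\end{align*}
The ring $R_V$ has the basis $\{x^\beta\}_{\beta\in\Gamma}$. If $V$ is a single fundamental representation, then $H=0$ precisely when $V$ is faithful.

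By a \emph{chart} we mean a homomorphism $f\colon Q\to\Z^m$ such that
\begin{itemize}
\item[(C1)] $f$ restricts to an isomorphism $\Gamma_0\to\Z^m$;
\item[(C2)] $f(\beta)\in\N_0^m$ whenever $\beta\in\Gamma$ and $\beta\leq0$.
\end{itemize}
A chart is a monomial change of variables. By (C1), the map $\beta\mapsto(f(\beta),(\beta_j)_{j\notin S})$ is an isomorphism of monoids $\Gamma\to\Z^m\times M$. It identifies $R_V$ with $\Z[M][s_1^{\pm1},\ldots,s_m^{\pm1}]$, where $\Z[M]$ is the monoid ring. Put
$$T=\Z[M][s_1,\ldots,s_m]\subset R_V.$$
If $h$ is the number of indecomposable elements of $M$, then $T$ is generated by $m+h$ Laurent monomials in the $x_i$. Neither $f$ nor $T$ involves the level.

For $\lambda\in\partial_k$, let $M_\lambda$ be the finite set of componentwise minimal elements of $\{\mu\in\N_0^{S^c}:\lambda+\mu=0\text{ in }H\}$. Given $\mu\in M_\lambda$, choose $\gamma\in\sum_{i\in S}\Z\omega_i$ with $\lambda+\mu+\gamma\in Q$, so that $x^{\mu+\gamma}\xi_\lambda\in R_V$. Multiply this element by the Laurent monomial in the $s_a$ that makes it an element of $T$ divisible by no $s_a$. The result, which does not depend on $\gamma$, is denoted by $P_{\lambda,\mu}$.

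\begin{theorem}\label{thm:G}
Charts exist. Fix a chart and an admissible level $k$, for instance any $k\geq3$ at which the factors of $V$ are objects of $\Rep_k(G)$. Then, as ordered rings,
$$K_0(A(\Rep_k(G),\pi))\cong T/I_k,\qquad I_k=\langle P_{\lambda,\mu}:\lambda\in\partial_k,\ \mu\in M_\lambda\rangle.$$
A non-zero class is positive if and only if it takes a positive value at $x_i=d_i$.

If $H=0$ or $G=\Spin(2r+1)$, then $T$ is a polynomial ring in $r$ variables, and there is one relation for each $\lambda\in\partial_k$.
\end{theorem}

The idea is that $\sigma$ is integral over $\Z$ in $\Ver_k(G)$, and hence is a polynomial in $\sigma^{-1}$ after localization. Lemma \ref{lem:division} and (C2) ensure that this relation can be derived without leaving $T$.

\begin{proof}
\emph{Step 1: charts exist.} Consider the real linear forms on $Q\otimes\mathbb{R}$ that are negative on every simple root. Their restrictions to $\Gamma_0\otimes\mathbb{R}$ form a non-empty open cone. This cone contains a basis of $\mathrm{Hom}(\Gamma_0,\Z)$: extend a primitive vector $v$ of the cone to a basis, and add a large multiple of $v$ to the other basis vectors. As $Q/\Gamma_0$ is torsion-free, this basis extends to forms $f_1,\ldots,f_m\in\mathrm{Hom}(Q,\Z)$.

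Each $f_a$ is the sum of a form that is negative on the simple roots and a form $\beta\mapsto\sum_{j\notin S}c_j\beta_j$. After adding a large integer multiple of $\sum_{j\notin S}\beta_j$ to $f_a$, we may assume that all $c_j\geq0$. Then $f=(f_1,\ldots,f_m)$ satisfies (C1) and (C2).

\emph{Step 2: the relations.} By Lemma \ref{lem:division}, $R_V\cap J_k[\sigma^{-1}]$ is spanned by the elements
\begin{equation}\label{eq:span}
x^\gamma\xi_\lambda\qquad(\lambda\in\partial_k,\ \gamma+\lambda\in Q,\ \gamma_j\geq0\text{ for }j\notin S).
\end{equation}
Given such an element, choose $\mu\in M_\lambda$ with $\mu_j\leq\gamma_j$ for all $j\notin S$. Then $x^\gamma\xi_\lambda=x^\delta P_{\lambda,\mu}$ for some $\delta\in\Gamma$. Hence the ring \eqref{eq:K0} is
$$R_V/I_kR_V=(T/I_k)[(s_1\cdots s_m)^{-1}].$$
Moreover, if $x^\delta P_{\lambda,\mu}\in T$ then $x^\delta\in T$, because no $s_a$ divides $P_{\lambda,\mu}$. So every element \eqref{eq:span} that lies in $T$ lies in $I_k$.

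\emph{Step 3: the $s_a$ are invertible modulo $I_k$.} Being dominant and non-zero, $\nu$ has a strictly positive coefficient on every simple root. In particular, $x^{-\nu}\in T$ by (C2).

Let $p(z)=z^n+b_1z^{n-1}+\cdots+b_n$ be the characteristic polynomial of multiplication by $\sigma$ on $\Ver_k(G)$. Then $p(x^\nu)\in J_k$, and all its exponents are $\leq n\nu$. By Lemma \ref{lem:division},
\begin{equation}\label{eq:integral}
1+b_1x^{-\nu}+\cdots+b_nx^{-n\nu}
\end{equation}
is an integer combination of elements $x^{\gamma-n\nu}\xi_\lambda$ with $\lambda\in\partial_k$, $\gamma$ dominant and $\gamma+\lambda\leq n\nu$. All the exponents in such an element belong to $\Gamma$ and are $\leq0$. It therefore lies in $T$ by (C2), and in $I_k$ by Step 2. Thus \eqref{eq:integral} lies in $I_k$, so $x^{-\nu}$ is invertible modulo $I_k$.

Write $s_1\cdots s_m=x^\beta$ with $\beta\in\Gamma_0$. For large $n'$ we have $-n'\nu-\beta\leq0$. By (C2), $s_1\cdots s_m$ then divides $x^{-n'\nu}$ in $T$, so it too is invertible modulo $I_k$. This proves the isomorphism.

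\emph{Step 4: the polynomial cases.} If $H=0$, then $M=\N_0^{S^c}$ and $M_\lambda=\{0\}$. If $G=\Spin(2r+1)$ and $H\neq0$, then the spin node $r$ lies outside $S$, and $M$ is the free monoid $\{\mu:\mu_r\text{ even}\}$. In that case $M_\lambda$ is $\{0\}$ or $\{\omega_r\}$ according to the parity of $\lambda_r$.
\end{proof}

\begin{example}\label{ex:charts}
In the following cases there is a chart in closed form.

(a) Suppose that $S$ consists of all nodes, as it does when $V$ is the product of all the fundamental representations. Let $f$ send $-\alpha_i$ to the $i$'th basis vector. Then
$$T=\Z[t_1,\ldots,t_r],\qquad t_i=x^{-\alpha_i},\qquad I_k=\langle x^{-\lambda}\xi_\lambda:\lambda\in\partial_k\rangle.$$
For $\SU(2)$ this is the presentation of Evans and Gould.

(b) Let $V$ be faithful, self-conjugate and fundamental, with highest weight $\omega_i$. This includes every fundamental representation of $\mathrm{G}_2$, $\mathrm{F}_4$ and $\mathrm{E}_8$, the defining representation of $\mathrm{Sp}(2r)$, the spin representation of $\Spin(2r+1)$, and the $56$-dimensional representation of $\mathrm{E}_7$. Put $e=|P/Q|$, and let $c_j$ be the largest integer $\leq a_j^\vee/a_i^\vee$ with $\omega_j-c_j\omega_i\in Q$. Then $f(\beta)=-\frac1e\sum_jc_j\beta_j$ is a chart, because $c_i=1$ and $\sum_jc_j\beta_j\leq\ell(\beta)/a_i^\vee$ on $\Gamma$. The variables are $x_i^{-e}$ and $x_j/x_i^{c_j}$ for $j\neq i$.

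(c) For the vector representation of $\Spin(2r+1)$, take $f=-\ell$. The variables are $1/x_1$, $x_j/x_1^2$ for $1<j<r$, and $x_r^2/x_1^2$.

(d) For the vector representation of $\Spin(2r)$ with $r\geq4$, let $-f(\beta)$ be the coefficient of $\alpha_r$ in $\beta$. Then $T$ is generated by $1/x_1^2$, $x_j/x_1^j$ for $1<j<r-1$, and
$$u=x_{r-1}^2/x_1^{r-2},\qquad v=x_{r-1}x_r/x_1^{r-1},\qquad w=x_r^2/x_1^r,$$
subject only to $uw=v^2$.

The variables used for $\mathrm{G}_2$ and $\mathrm{Sp}(4)=\Spin(5)$ in \cite[\S\S4.5--4.6]{AE} are those of (b) and (c), respectively.
\end{example}

\subsection{Arbitrary representations and the number of variables}

Example \ref{ex:charts}(d) uses $r+1$ variables. We will now see that this cannot be avoided. Let $V$ be any representation on which $G$ acts non-trivially. Define $g(V)$ to be the largest embedding dimension of $R_V/pR_V$ at a maximal ideal, where $p$ runs over the primes. (The embedding dimension at $\mathfrak n$ is the dimension of $\mathfrak n/\mathfrak n^2$ over the residue field.) Each non-zero ring $R_V/pR_V$ is a domain of dimension $r$, so $g(V)\geq r$.

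\begin{theorem}\label{thm:variables}
Suppose that $r\geq2$, and put $g=g(V)$.
\begin{itemize}
\item[(i)] For every admissible $k$, the ring $K_0(A(\Rep_k(G),\pi))$ is a quotient of $\Z[t_1,\ldots,t_g]$.
\item[(ii)] There is an integer $n_0\geq1$ such that this ring cannot be generated by fewer than $g$ elements if $k$ is admissible and $n_0$ divides $k+h^\vee$.
\item[(iii)] If $V$ is faithful or $G=\Spin(2r+1)$, then $g=r$.
\item[(iv)] In the situation of section \ref{subsec:G}, $g=m+h$. This equals $r$ if and only if $H=0$ or $G=\Spin(2r+1)$.
\end{itemize}
\end{theorem}

For (i) we find generators modulo each prime and then patch them together. The patching lemma adapts to localized orders a local--global principle that is known for orders, cf.\ Pleasants \cite{P} and Kravchenko--Mazur--Petrenko \cite{KMP}.

\begin{lemma}\label{lem:patch}
Let $F$ be a reduced commutative ring whose additive group is free of finite rank. Let $\sigma\in F$, $K=F[\sigma^{-1}]$ and $g\geq2$. If the ring $K/pK$ is generated by $g$ elements for every prime $p$, then so is $K$.
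\end{lemma}

\begin{proof}
We may replace $F$ by its image in $K$, so that $F\otimes\Q=K\otimes\Q$. For every $n\geq1$ the map $F\to K/nK$ is onto, since a localization of a finite ring is a quotient of it. The algebra $F\otimes\Q$ is a product of number fields, so it is generated by one element $a\in F$. Let $n$ be the product of the primes dividing $[F:\Z[a]]$. Then $a$ generates $K/pK$ for all $p\nmid n$.

Choose generators $a_1,\ldots,a_g$ of $K/nK=\prod_{p\mid n}K/pK$. Choose $c\in F$ such that $t_1=\sigma^{-1}+c$ lifts $a_1$. We may vary $c$ in a coset of $nF$, which is Zariski dense in $F\otimes\Q$, and so we may assume that $\Q[t_1]=K\otimes\Q$. Now $K=F[t_1]$ is a finitely generated $\Z[t_1]$-module. Hence $n'K\subset\Z[t_1]$ for some $n'\geq1$.

By the Chinese Remainder Theorem, there are lifts $t_2,\ldots,t_g$ of $a_2,\ldots,a_g$ such that $t_2\equiv a$ modulo each prime that divides $n'$ but not $n$. The ring $K'=\Z[t_1,\ldots,t_g]$ satisfies $K=K'+pK$ for every $p\mid n'$. Therefore $K=K'+n'K=K'$.
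\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variables}]
Write $K$ for the ring \eqref{eq:K0}, and put $\hat R=R(G)[\sigma^{-1}]$.

(i) The ring $R(G)_L$ is the monoid ring of $\N_0^r\cap L$. A homomorphism from this monoid to $(\F_q,\cdot)$ is non-zero exactly on the weights supported in some set $I\subset\{1,\ldots,r\}$. There it is given by a character of the lattice $\Z^I\cap L$, which has rank $|I|$. Thus $R(G)_L$ has $\sum_I(q-1)^{|I|}=q^r$ homomorphisms to $\F_q$, for every prime power $q$. It follows that $R(G)_L/pR(G)_L$ and $\F_p[t_1,\ldots,t_r]$ have equally many maximal ideals with any given residue field.

The ring $K/pK$ is finite. Its local factors belong to distinct maximal ideals of $R(G)_L/pR(G)_L$, and they have embedding dimension at most $g$. As $g\geq r$, we can assign to them distinct maximal ideals $\mathfrak n$ of $\F_p[t_1,\ldots,t_g]$ with the same residue fields. By Cohen's structure theorem, each factor is a quotient of $\F_p[t_1,\ldots,t_g]/\mathfrak n^n$ for large $n$. By the Chinese Remainder Theorem, $K/pK$ is a quotient of $\F_p[t_1,\ldots,t_g]$. Now apply Lemma \ref{lem:patch} with $F=F_{\cC_1}$.

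(ii) Choose a prime $p$ and a maximal ideal $\mathfrak n$ of $R_V/pR_V$ at which the embedding dimension is $g$. Let $\mathfrak b\subset R_V$ be the preimage of $\mathfrak n^2$. The finite ring $R_V/\mathfrak b$ needs at least $g$ generators, so it suffices to show that it is a quotient of $K$.

The ring $\hat R$ is a finitely generated $R_V$-module that contains $R_V$ as a direct summand. Hence $\mathfrak b\hat R\cap R_V=\mathfrak b$, and $\mathfrak a=\mathfrak b\hat R\cap R(G)$ has finite index in $R(G)$. The group ring $\Z[P]$ is a finitely generated module over $R(G)=\Z[P]^W$, so $\Z[P]/\mathfrak a\Z[P]$ is finite. Choose $n_0$ such that $e^{n_0\gamma}-1\in\mathfrak a\Z[P]$ for all $\gamma\in P$.

Consider the $R(G)$-linear map
$$\Phi\colon\Z[P]\to R(G),\qquad\Phi(e^\mu)=\frac{\sum_{w\in W}\det(w)e^{w\mu}}{\sum_{w\in W}\det(w)e^{w\rho}}.$$
We claim that every $\xi_\lambda$ equals $\Phi(e^{\lambda+\rho}-e^{\lambda+\rho-\kappa\gamma})$ for some $\gamma\in P$. In the second case of the definition of $\xi_\lambda$, this is immediate. In the first case, $\langle\lambda+\rho,\alpha^\vee\rangle=\kappa n$ for some root $\alpha$ and integer $n$. Since $\alpha$ is conjugate to a simple root, there is a $\gamma\in P$ with $\langle\gamma,\alpha^\vee\rangle=n$. Then $\Phi(e^{\lambda+\rho-\kappa\gamma})=0$, and the claim follows.

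If $n_0$ divides $\kappa$, we conclude that $J_k\subset\Phi(\mathfrak a\Z[P])\subset\mathfrak a$. Thus $R_V\cap J_k[\sigma^{-1}]\subset\mathfrak b$, as required.

(iii) If $V$ is faithful, then its weights generate $P$, so their common class generates $P/L$. As $\chi$ is invertible in $\hat R$, the $R_V$-module $\hat R$ is free with basis $\chi^i$, $0\leq i<|P/L|$. Regularity descends along faithfully flat maps, so $R_V/pR_V$ is regular and $g=r$. If $G=\Spin(2r+1)$, then $R(G)_L$ is $\Z[x_1,\ldots,x_r]$ or $\Z[x_1,\ldots,x_{r-1},x_r^2]$, and again $g=r$.

(iv) Since $R_V$ is a localization of $T$, we have $g\leq m+h$. Equality is attained at the maximal ideal generated by $p$, the $s_a-1$ and the non-trivial monomials of $\Z[M]$. By Theorem \ref{thm:G}, $m+h=r$ in the two stated cases.

Suppose conversely that $h=r-m$ and $H\neq0$. Let $e_j$ be the order of $\omega_j$ in $H$. The $r-m$ weights $e_j\omega_j$ with $j\notin S$ are indecomposable in $M$, so they generate $M$. Hence $H=\bigoplus_{j\notin S}(\Z/e_j)\omega_j$, and some character of $P/Q$ is non-trivial on exactly one fundamental weight. This rules out the following types.
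\begin{itemize}
\item In types $A_r$ ($r\geq2$), $C_r$ ($r\geq3$), $E_6$ and $E_7$, at least two fundamental weights each generate $P/Q$.
\item In type $D_r$, the weights $\omega_1,\omega_{r-1},\omega_r$ represent the three non-zero elements of $P/Q$, and a non-trivial character is trivial on at most one of them.
\item In types $G_2$, $F_4$ and $E_8$, we have $P=Q$.
\end{itemize}
Only type $B_r$ remains.
\end{proof}

\section{Recovering the Verlinde ring}\label{sec:recover}

\subsection{By AF-algebras}

We return to an arbitrary braided C*-fusion category $\cC$.

\begin{theorem}\label{thm:range}
Let $x\in F_\cC$ satisfy $d(x)>0$. If $\cC$ is integral, suppose moreover that $d(x)\geq2$. Then there is an object $\pi$, containing every simple object, such that, as ordered rings,
$$K_0(A(\cC,\pi))\cong F_\cC[(\bar xx)^{-1}].$$
\end{theorem}

Conversely, by Proposition \ref{prop:AE}, every ring $K_0(A(\cC,\pi))$ other than $\Z$ has this form for a fusion subcategory: take $\cC_1$ and $x=\sigma$. So the theorem describes the whole range of the construction.

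\begin{proof}
Let $\K\subset\mathbb{R}$ be the number field generated by the $d(\mu)$, and let $\mathcal O$ be its ring of integers. Put $\Delta=\sum_{\mu\in\Lambda}d(\mu)^2$. For each embedding $\tau\colon\K\to\mathbb{C}$, define
$$e_\tau=\sum_{\mu\in\Lambda}\tau\big(d(\mu)/\Delta\big)\,\mu\in F_\cC\otimes\mathbb{C}.$$
Then $ye_\tau=\tau(d(y))e_\tau$ for all $y\in F_\cC$. For $\tau=\id$ this follows from Frobenius reciprocity, and the general case follows by applying $\tau$ to the coefficients. Hence each $e_\tau$ is an idempotent. These idempotents are orthogonal, because the characters $\tau\circ d$ are distinct.

For $a\in\K$, put
$$j(a)=\sum_\tau\tau(a)e_\tau=\sum_{\mu\in\Lambda}\mathrm{Tr}_{\K/\Q}\big(a\,d(\mu)/\Delta\big)\,\mu,\qquad u(a)=1+j(a-1).$$
The map $j$ is additive and multiplicative, and we have
\begin{equation}\label{eq:j}
u(a)u(b)=u(ab),\qquad y\,u(a)=y+j\big(d(y)(a-1)\big),\qquad j(\Delta\mathcal O)\subset F_\cC.
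\end{equation}

Suppose first that $\cC$ is not integral. Then $\K\neq\Q$, so $\K$ has at least two archimedean places. Dirichlet's unit theorem provides a unit $\varepsilon\in\mathcal O$ with $\varepsilon>1$ and $|\tau(\varepsilon)|<1$ for all $\tau\neq\id$. After passing to a power, we may assume that $\varepsilon\equiv1$ modulo $\Delta\mathcal O$. By \eqref{eq:j}, $u(\varepsilon^n)$ and $u(\varepsilon^{-n})$ are mutually inverse elements of $F_\cC$. The coefficient of $\mu$ in $\pi=x\,u(\varepsilon^n)$ is
$$\varepsilon^nd(x)d(\mu)/\Delta+O(1)\qquad(n\to\infty).$$
So all coefficients of $\pi$ are positive for large $n$.

Suppose next that $\cC$ is integral, and put $b=d(x)\geq2$. Choose $l,a\geq1$ with $b^{l+a}\equiv b^l$ (mod $\Delta$). By \eqref{eq:j}, the elements $y=x^lu(b^{an})$ and $y'=x^{l+an}u(b^{-an})$ lie in $F_\cC$, and $yy'$ is a power of $x$. The element
$$\pi=xy=x^{l+1}+j\big(b^{l+1}(b^{an}-1)\big)$$
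again has only positive coefficients for large $n$.

In both cases, $\pi$ is the class of an object containing every simple object, so $\cC_1=\cC$. Moreover, $x$ divides $\pi$ and $\pi$ divides a power of $x$. Hence $F_\cC[\sigma^{-1}]=F_\cC[(\bar xx)^{-1}]$, and Proposition \ref{prop:AE} applies.
\end{proof}

\begin{corollary}\label{cor:iff}
If $\cC$ is non-trivial, then the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\cC$ is not integral.
\item[(ii)] $K_0(A(\cC,\pi))\cong F_\cC$ as ordered rings for some $\pi$.
\item[(iii)] $K_0(A(\cC,\pi))\cong F_\cC$ as groups for some $\pi$.
\item[(iv)] The ordered group $F_\cC$ is the ordered $K_0$-group of some AF-algebra.
\end{itemize}
\end{corollary}

\begin{proof}
The case $x=1$ of the theorem shows that (i) implies (ii). Clearly (ii) implies (iii) and (iv). Suppose now that $\cC$ is integral.

The image of $K_0(A(\cC,\pi))$ under $d$ is $\Z[1/d(\sigma)]$. This group is finitely generated only if $\sigma=\boldsymbol{1}$, and then $K_0(A(\cC,\pi))=\Z$. So (iii) fails.

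For (iv) we use the argument given for $\SU(N)_1$ in \cite[\S5.2]{AE}. Choose $z\neq0$ in $F_\cC$ with $d(z)=0$. Both $0$ and $z$ lie below both $1$ and $1+z$. An element $y$ between these pairs has $d(y)\in\{0,1\}$. If $d(y)=0$ then $y=0=z$, and if $d(y)=1$ then $y=1=1+z$. So $F_\cC$ lacks the Riesz interpolation property, which the $K_0$-group of every AF-algebra has \cite{EHS}.
\end{proof}

\begin{corollary}\label{cor:Ver}
There is an object $\pi$ with $K_0(A(\Rep_k(G),\pi))\cong\Ver_k(G)$ as ordered rings, unless
\begin{itemize}
\item $k=1$ and $G$ is simply laced, $G\neq\mathrm{E}_8$; or
\item $k=2$ and $G=\Spin(n)$, where $n\geq8$ is an odd square or twice a square; or
\item $k=3$ and $G=\SU(3)$.
\end{itemize}
In these cases, $\Ver_k(G)$ with the cone \eqref{eq:cone} is not the ordered $K_0$-group of any AF-algebra.
\end{corollary}

\begin{proof}
Gannon and Schopieray \cite[Figures 1 and 2]{GS} computed the fields generated by the quantum dimensions in $\Rep_k(G)$. Their tables leave as candidates for integrality only $\SU(3)_3$, level one of types $A$--$E$, and level two of the spin groups. At level one, the simply laced groups give pointed categories, of which only that of $\mathrm{E}_8$ is trivial. The categories of $\Spin(2r+1)_1$ and $\mathrm{Sp}(2r)_1$ with $r\geq2$ have objects of the irrational dimensions $\sqrt2$ and $2\cos\frac{\pi}{r+2}$, respectively. The dimensions in $\Spin(n)_2$ are $1$, $2$ and $\sqrt n$ for odd $n$, and $1$, $2$ and $\sqrt{n/2}$ for even $n$. So the listed cases are exactly the non-trivial integral ones.
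\end{proof}

\begin{example}
For $\SU(2)$, an object with two summands works at every level $k\geq2$. Put $m=\lfloor k/2\rfloor$ and $\pi=\pi_{m-1}\oplus\pi_m$. The eigenvalues of its fusion matrix have the form
$$\zeta^{-m}\,\frac{\zeta^{2m+1}-1}{\zeta-1}\qquad(\zeta^{2(k+2)}=1,\ \zeta\neq\pm1).$$
They are cyclotomic units, since $2m+1$ is prime to $2(k+2)$. So the matrix has determinant $\pm1$, and $\pi$ is invertible in $\Ver_k(\SU(2))$ by the Cayley--Hamilton theorem. As $\pi_1\prec\sigma$, Proposition \ref{prop:AE} gives $K_0(A(\Rep_k(\SU(2)),\pi))\cong\Ver_k(\SU(2))$.
\end{example}

\subsection{By dimension drop algebras}

In the integral case, a single AF-algebra sees only a proper localization of $F_\cC$. Two localizations at comaximal elements determine $F_\cC$, however, and they can be glued along an interval. For the trivial category, this is the construction of the algebras $Z_{p^\infty,q^\infty}$ of R{\o}rdam and Winter \cite{RW}, which goes back to Jiang and Su \cite{JS}.

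Put $\eta_0=\bigoplus_{\mu\in\Lambda}\mu$, $\eta_1=\boldsymbol{1}\oplus\eta_0$ and $\sigma_i=\bar\eta_i\otimes\eta_i$. In $F_\cC$, the elements $\sigma_0=\eta_0^2$ and $\sigma_1=(1+\eta_0)^2$ generate the unit ideal. Let
$$E=\varinjlim\End(\sigma_0^{\otimes n}\otimes\sigma_1^{\otimes n}),$$
with connecting maps $a\mapsto\id_{\sigma_0}\otimes a\otimes\id_{\sigma_1}$. Let $A_0\subset E$ be the limit of the subalgebras $\End(\sigma_0^{\otimes n})\otimes\id$, and let $A_1\subset E$ be the limit of the subalgebras $\id\otimes\End(\sigma_1^{\otimes n})$. Define
$$B(\cC)=\{b\in C([0,1],E):b(0)\in A_0,\ b(1)\in A_1\}.$$
This unital algebra is the limit of the algebras defined in the same way at each finite stage, so it is approximately subhomogeneous.

Apply \eqref{eq:shuffle} to the words $(\sigma_0,\ldots,\sigma_0,\sigma_1,\ldots,\sigma_1)$. It shows that the maps $\theta_X$ are compatible with the connecting maps, and that their limit $\theta\colon E\otimes E\to E$ satisfies $\theta(A_i\otimes A_i)\subset A_i$. We thus obtain a unital $*$-homomorphism
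$$\Theta\colon B(\cC)\otimes B(\cC)\to B(\cC),\qquad\Theta(b\otimes b')(t)=\theta\big(b(t)\otimes b'(t)\big).$$

\begin{theorem}\label{thm:ASH}
For every braided C*-fusion category $\cC$, we have $K_1(B(\cC))=0$ and, as ordered rings,
$$K_0(B(\cC))\cong F_\cC,$$
where the product on the left is induced by $\Theta$. In particular, $K_0(B(\Rep_k(G)))\cong\Ver_k(G)$ for all $G$ and $k$.
\end{theorem}

\begin{proof}
Write $B=B(\cC)$ and $F=F_\cC$. The algebras $A_i$ and $E$ have the same Bratteli diagrams as $A(\cC,\eta_i)$ and $A(\cC,\eta_0\otimes\eta_1)$, respectively. By Proposition \ref{prop:AE}, we have $K_0(A_i)=F[\sigma_i^{-1}]$ and $K_0(E)=F[(\sigma_0\sigma_1)^{-1}]$ as ordered groups. The inclusions $A_i\subset E$ induce the localization maps.

The extension $0\to C_0((0,1),E)\to B\to A_0\oplus A_1\to0$ gives the exact sequence
$$0\to K_0(B)\to F[\sigma_0^{-1}]\oplus F[\sigma_1^{-1}]\to F[(\sigma_0\sigma_1)^{-1}]\to K_1(B)\to0,$$
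whose middle map is the difference of the localization maps. This map is the \v{C}ech complex of the cover of $\operatorname{Spec}F$ by the two principal open sets defined by $\sigma_0$ and $\sigma_1$. It is therefore onto, with kernel $F$. So $K_1(B)=0$ and $K_0(B)=F$.

If projections $p$ and $q$ have ranges $\mu$ and $\nu$, then $\theta_X(p\otimes q)$ has range isomorphic to $\mu\otimes\nu$. Hence $\theta$ induces the product of $F[\sigma_i^{-1}]$ on $K_0(A_i)$. Evaluation at the endpoints intertwines $\Theta$ with $\theta$ and is jointly injective on $K_0(B)$. So $\Theta$ induces the product of $F$.

It remains to identify the order. Let $x\in F$ be the class of a projection over $B$. Its images in both groups $K_0(A_i)$ are positive. So either $d(x)>0$, or both images vanish and $x=0$.

Conversely, suppose that $d(x)>0$. For some $n$, the images of $x$ are the classes of projections $p_i\in M_n(A_i)$. These have the same class in $K_0(E)$. Since $E$ is AF, they are unitarily equivalent in $M_n(E)$, whose unitary group is connected. A path of projections from $p_0$ to $p_1$ is then a projection in $M_n(B)$ of class $x$.
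\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

At levels $1$ and $2$, Theorems \ref{thm:G} and \ref{thm:variables} apply only when the level is admissible, and it need not be. For instance, the vector representation of $\Spin(2r+1)$ is invertible at level $1$, so that its $K_0$-ring is $\Z$. The results of section \ref{sec:recover} carry no such restriction.

Theorem \ref{thm:G} is optimal in the number of variables, but we have not tried to minimize the number of relations outside Theorem \ref{thm:SUN}. The corresponding problem for the ideals $J_k$ is studied in \cite{An,BR,D}.

Finally, $B(\cC)$ is not simple, and it realizes only the ordered fusion ring. We make no claim about the further goal in \cite{AE} of recovering the category itself from projective modules. It would be interesting to find, for the pairs $(G,k)$ listed in Corollary \ref{cor:Ver}, a simple algebra with the same ordered $K$-theory on which the product is still given by an explicit formula in the braiding.

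\end{document}
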